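\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thm1}{Theorem \ref{thm:alg}}
\newtheorem*{thm2}{Theorem \ref{thm:module}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Threshold graphs from socles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Engstr\"om and Stamps used Boij-S\"oderberg theory to show that a module with a $2$-linear resolution has the Betti diagram of a direct sum of Stanley-Reisner rings of threshold graphs, and that for a cyclic module the graph is unique. We give a short, self-contained proof over any field, using neither Boij-S\"oderberg theory nor generic initial ideals. The main step is a pigeonhole argument: for such a module in $n$ variables, some hyperplane section retains at least $(n-1)/n$ of the socle. The graphs are then obtained from the Betti numbers by division with remainder.
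\end{abstract}

\maketitle

\section{Introduction}

Which tables of integers are Betti diagrams of graded modules over a polynomial ring? Up to rational multiples, the answer is given by the theory of Boij and S\"oderberg \cite{BS1,BS2} and Eisenbud and Schreyer \cite{EiS}. Exact answers are rarer, and one of the most pleasant is due to Engstr\"om and Stamps \cite{ES}: the diagrams of $2$-linear resolutions are governed by threshold graphs. Their proof derives a chain of inequalities from the Boij-S\"oderberg theorem. It then matches the integer solutions with graphs by combining Fr\"oberg's theorem \cite{Fr} with an enumeration of Corteel, Lee, and Savage \cite{CLS}, and it reaches modules through the normality of a lattice simplex.

The combinatorial half of that argument has since been made explicit. Engstr\"om, Go, and Stamps \cite{EGS} gave direct bijections between the graphs and the integer solutions, and Br\"and\'en and Solus \cite{BrS} gave a canonical decomposition for lattice points in dilated lecture hall simplices. The algebraic half has a second known route, taken for ideals by Herzog, Sharifan, and Varbaro \cite{HSV} and by Nagel and Sturgeon \cite{NS}. There one passes to a generic initial ideal and reduces to strongly stable ideals, which can then be made squarefree \cite{AHH2}. That route rests on the existence and Borel-fixedness of generic initial ideals, their regularity \cite{BaS}, and the Eliahou-Kervaire formula \cite{EK}, with an extra step in positive characteristic.

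In this paper, we replace the algebraic half with a dimension count and give a proof of both parts of the main theorem of Engstr\"om and Stamps \cite[Theorems 4.12 and 4.16]{ES} that uses none of the results above. Let $S=\kk[x_1,\dots,x_n]$, where $\kk$ is any field and $n\geq 1$, and let $\kk[T]$ be the Stanley-Reisner ring of the clique complex of a graph $T$.

\begin{thm1}
If $I\subseteq S$ is a $2$-linear ideal, then up to isomorphism exactly one threshold graph $T$ on $n+1$ vertices satisfies $\beta(\kk[T])=\beta(S/I)$.
\end{thm1}

\begin{thm2}
If $M$ is a finitely generated graded $S$-module with a $2$-linear resolution and $\beta_{0,0}(M)=m$, then $\beta(M)=\beta(\kk[T_0]\oplus\cdots\oplus\kk[T_{m-1}])$ for some threshold graphs $T_0,\dots,T_{m-1}$ on $n+1$ vertices.
\end{thm2}

The idea is easy to state. The socle of $M$ lies in $M_1$, which is the direct sum of the $n$ subspaces $y_iM_0$ for any basis $y_1,\dots,y_n$ of the linear forms. One of these subspaces contains at most $1/n$ of the socle, so the rest of the socle survives modulo that $y_i$. Applied to successive hyperplane sections, this gives all of the required inequalities.

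To our knowledge, this proof of the inequalities is new. The remaining ingredients are adapted from earlier work, and we prove them in the form we need. Controlling a resolution by general hyperplane sections is a standard technique \cite{BaS}, and the socle dimensions that appear are the generic annihilator numbers of Conca, Herzog, and Hibi \cite{CHH}. Our dimension count can be viewed as an elementary degree-one relative of Green's hyperplane restriction theorem \cite{Green}, which Greco extended to modules \cite{Greco}. The sources of the combinatorial steps are indicated in Section 4.

Section 2 fixes notation and records one lemma on exact sequences. Section 3 proves the inequalities, and Section 4 builds the graphs and proves the two theorems. Section 5, which the proofs do not depend on, recovers the converse and the Boij-S\"oderberg decomposition.

\section{Preliminaries}

\subsection{Commutative algebra}

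All modules are finitely generated and graded. Put $\mm=(x_1,\dots,x_n)$ and $\soc(M)=\{f\in M \mid \mm f=0\}$. The \emph{Betti diagram} $\beta(M)$ is the table of the numbers $\beta_{i,j}(M)=\dim_\kk\Tor_i^S(M,\kk)_j$, which do not change when $\kk$ is extended. We use three textbook facts, for which see \cite[Chapter 1]{BH}.

\begin{enumerate}
\item[(a)] $\Tor_i^S(M,\kk)$ is the $i$th homology of the Koszul complex $M\otimes_\kk\bigwedge^\bullet S_1$. In particular, it vanishes for $i>n$, and $\Tor_n^S(M,\kk)\cong\soc(M)(-n)$.
\item[(b)] If a nonzero linear form $y$ is a nonzerodivisor on $M$, then $M/yM$ has the same Betti diagram over $S/(y)$ as $M$ has over $S$.
\item[(c)] The zerodivisors on $M$ are the union of its finitely many associated primes, and $\mm$ is one of these only if $\soc(M)\neq0$.
\end{enumerate}

\subsection{Linear resolutions}

Call a module $N$ \emph{linear} if $\beta_{i,j}(N)=0$ for all $j\neq i+2$, and in that case set
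\[
p_N(t)=\sum_{i\geq0}\beta_{i,i+2}(N)\,t^i .
\]
A linear module is generated in degree two. If an ideal $P$ is generated by $c$ variables, then its Koszul resolution shows that $(S/P)(-2)$ is linear with polynomial $(1+t)^c$.

As in \cite{ES}, a module $M$ has a \emph{$2$-linear resolution} if its nonzero Betti numbers are among $m=\beta_{0,0}$ and the $\beta_{i,i+1}$ with $i\geq1$. Equivalently, $M\cong S^m/N$ with $N$ linear. An ideal $I$ is \emph{$2$-linear} if $S/I$ has a $2$-linear resolution with $m=1$. Since $\beta_{i,i+1}(M)=\beta_{i-1,i+1}(N)$ for $i\geq 1$, the diagram $\beta(M)$ carries the same information as the pair $(m,p_N)$.

\begin{lemma}\label{lem:add}
Let $0\to A\to B\to C\to0$ be exact, with $A$ linear and $C$ zero in degrees less than two. Then $B$ is linear if and only if $C$ is, and in that case $p_B=p_A+p_C$.
\end{lemma}

\begin{proof}
By (a), $\Tor_{i+1}(C,\kk)$ lives in degrees at least $i+3$, whereas $\Tor_i(A,\kk)$ lives in degree $i+2$. So all connecting maps vanish, and $\beta(B)=\beta(A)+\beta(C)$.
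\end{proof}

\section{Betti diagrams of 2-linear resolutions}

Let $M=S^m/N$ with $N$ linear. By (a), $p_N$ has degree less than $n$, so there are unique integers $\lambda_1,\dots,\lambda_n$ with
\begin{equation}\label{eq:lambda}
p_N(t)=\sum_{i=1}^n\beta_{i,i+1}(M)\,t^{i-1}=\sum_{j=1}^n\lambda_j(1+t)^{j-1}.
\end{equation}
We write $\lambda(M)=(\lambda_1,\dots,\lambda_n)$. These are the coordinates in which \cite{ES} expresses the Boij-S\"oderberg inequalities, and we now prove those inequalities directly.

\begin{theorem}\label{thm:ineq}
If $M$ has a $2$-linear resolution and $\beta_{0,0}(M)=m$, then $\lambda(M)$ satisfies
\begin{equation}\label{eq:alh}
m\geq\frac{\lambda_1}{1}\geq\frac{\lambda_2}{2}\geq\cdots\geq\frac{\lambda_n}{n}\geq0 .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $\kk$ is infinite, and we induct on $n$. Write $M=F/N$ with $F=S^m$ and $N$ linear, so that $M$ and $F$ agree in degrees $0$ and $1$. Let $U=\soc(M)$. The coefficient of $t^{n-1}$ in \eqref{eq:lambda} is $\beta_{n,n+1}(M)=\lambda_n$, so (a) gives
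\begin{equation}\label{eq:socle}
U\subseteq M_1=F_1\qquad\text{and}\qquad\dim U=\lambda_n .
\end{equation}
Hence $0\leq\lambda_n\leq mn$, which settles the case $n=1$. Let $n\geq2$.

We first choose a hyperplane. The module $L=M_{\geq1}/U$ has zero socle: if $f\in M_{\geq1}$ and $\mm f\subseteq U$, then $\mm f=0$ for degree reasons, so $f\in U$. By (c), the linear zerodivisors on $L$ lie in finitely many proper subspaces of $S_1$. As $\kk$ is infinite, $S_1$ has a basis $y_1,\dots,y_n$ of nonzerodivisors on $L$. Since $F_1=y_1F_0\oplus\cdots\oplus y_nF_0$, the subspaces $U\cap y_iF_0$ of $U$ are independent, and so some $y=y_i$ satisfies
\begin{equation}\label{eq:pigeon}
\dim(U\cap yF_0)\leq\lambda_n/n .
\end{equation}
The kernel of multiplication by $y$ on $M$ is exactly $U$. This holds in positive degrees because $y$ is a nonzerodivisor on $L$, and in degree zero because $N_1=0$.

Next we restrict to the hyperplane. Let $\bar S=S/(y)$, let $\bar N$ be the image of $N$ in $\bar F=F/yF$, and let $\bar M=\bar F/\bar N=M/yM$. Multiplication by $y$ identifies $U=\{f\in F\mid yf\in N\}/N$ with $(N\cap yF)/yN$, raising degrees by one. This gives an exact sequence of $\bar S$-modules
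\[
0\longrightarrow U(-1)\longrightarrow N/yN\longrightarrow\bar N\longrightarrow0 .
\]
Over $\bar S$, the module $U(-1)\cong\kk(-2)^{\lambda_n}$ is linear with polynomial $\lambda_n(1+t)^{n-1}$. By (b), which applies because $N\subseteq F$, the module $N/yN$ is linear with polynomial $p_N$. Lemma \ref{lem:add} shows that $\bar N$ is linear with polynomial $p_N-\lambda_n(1+t)^{n-1}$. In other words, $\bar M$ has a $2$-linear resolution over $\bar S$, with $m$ generators and
\[
\lambda(\bar M)=(\lambda_1,\dots,\lambda_{n-1}).
\]

By induction, it only remains to compare $\lambda_{n-1}$ with $\lambda_n$. The image of $U$ in $\bar M_1=F_1/yF_0$ lies in $\soc(\bar M)$. So \eqref{eq:socle}, applied to $\bar M$, and \eqref{eq:pigeon} give
\[
\lambda_{n-1}=\dim\soc(\bar M)\geq\dim U-\dim(U\cap yF_0)\geq\frac{n-1}{n}\,\lambda_n .\qedhere
\]
\end{proof}

Integer sequences satisfying \eqref{eq:alh} are known as \emph{anti-lecture hall compositions} of length $n$ bounded above by $m$ \cite{CS}.

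\section{Betti diagrams from graphs}

For a graph $G$ on $\{0,1,\dots,n\}$, let $I^c(G)$ be the ideal of $R=\kk[x_0,\dots,x_n]$ generated by the products $x_ix_j$ over the nonedges $ij$ of $G$, and put $\kk[G]=R/I^c(G)$. Its Betti numbers are taken over $R$. We always write a nonedge $ij$ with $i<j$.

\subsection{Betti diagrams from threshold graphs}

A graph is \emph{threshold} if it can be built from one vertex by repeatedly adding a vertex that is either \emph{isolated} (joined to no existing vertex) or \emph{dominating} (joined to all of them). Call $G$ \emph{sorted} if, whenever $ij$ is a nonedge, so is every pair $a<b$ with $a\leq i$ and $b\leq j$. Let $d_j(G)$ count the nonedges $ij$ with larger endpoint $j$. In a sorted graph these are the pairs with $i<d_j(G)$, so a sorted graph is determined by $d_1(G),\dots,d_n(G)$.

The following lemma is the familiar identification of threshold graphs with shifted graphs \cite{Kl,MP}.

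\begin{lemma}\label{lem:sorted}
A graph is threshold if and only if it is isomorphic to a sorted graph.
\end{lemma}

\begin{proof}
A sorted graph stays sorted if we add an isolated vertex below all the others, or a dominating vertex above all the others, and renumber. So every threshold graph can be sorted. Conversely, let $G$ be sorted with $n\geq1$. If $0n$ is a nonedge, then $0$ is isolated, and otherwise $n$ is dominating. Deleting that vertex and renumbering leaves a sorted graph, which is threshold by induction.
\end{proof}

The next formula is a special case of the one for squarefree stable ideals \cite{AHH1}; see also \cite{CN,EGS}. Its proof is the method of linear quotients \cite{HT}.

\begin{proposition}\label{prop:betti}
If $G$ is sorted, then $I^c(G)$ is linear and
\[
p_{I^c(G)}(t)=\sum_{j=1}^n d_j(G)(1+t)^{j-1}.
\]
\end{proposition}

\begin{proof}
List the generators $x_ix_j$ by increasing $j$, breaking ties by increasing $i$. Let $J$ be generated by those that precede $x_ix_j$, and let $P$ be generated by the $j-1$ variables $x_a$ with $0\leq a<j$ and $a\neq i$. Then $J:x_ix_j=P$. Indeed, $x_ax_j\in J$ for $a<i$, and $x_ix_a\in J$ for $i<a<j$, which gives one inclusion. The other holds because the prime ideal $P$ contains $J$ but not $x_ix_j$. We therefore have an exact sequence
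\[
0\longrightarrow J\longrightarrow J+(x_ix_j)\longrightarrow(R/P)(-2)\longrightarrow0 .
\]
By Lemma \ref{lem:add}, starting from the zero ideal, each new generator $x_ix_j$ keeps the ideal linear and adds $(1+t)^{j-1}$ to its polynomial.
\end{proof}

\subsection{Betti diagrams of algebras and modules}

We now turn a solution of \eqref{eq:alh} into graphs. For $m=1$, the construction is a relabeled form of the correspondence in \cite{ES,EGS}. In general it yields $d_j(T_r)=\min\{j,\max\{0,\lambda_j-rj\}\}$, which is the decomposition of Br\"and\'en and Solus \cite{BrS}.

\begin{proposition}\label{prop:graphs}
Let the integers $\lambda_1,\dots,\lambda_n$ satisfy \eqref{eq:alh}. For $0\leq r<m$, let $T_r$ be the graph on $\{0,\dots,n\}$ in which a pair $i<j$ is a nonedge exactly when
\[
rj+i<\lambda_j .
\]
Then every $T_r$ is sorted, and $\sum_r d_j(T_r)=\lambda_j$ for all $j$.
\end{proposition}

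\begin{proof}
Let $ij$ be a nonedge of $T_r$. Lowering $i$ clearly gives another nonedge. So does lowering $j$ by one when $i+1<j$, because
\[
\lambda_{j-1}\geq\frac{j-1}{j}\,\lambda_j\geq\frac{j-1}{j}\,(rj+i+1)=r(j-1)+i+1-\frac{i+1}{j}>r(j-1)+i .
\]
Hence $T_r$ is sorted. Since $0\leq\lambda_j\leq mj$, each of the $\lambda_j$ nonnegative integers less than $\lambda_j$ is uniquely of the form $rj+i$ with $0\leq r<m$ and $0\leq i<j$. This proves the second claim.
\end{proof}

Both parts of the main theorem follow at once.

\begin{theorem}[Main Theorem, Part 1]\label{thm:alg}
If $I\subseteq S$ is a $2$-linear ideal, then up to isomorphism exactly one threshold graph $T$ on $n+1$ vertices satisfies $\beta(\kk[T])=\beta(S/I)$.
\end{theorem}

\begin{proof}
Let $\lambda=\lambda(S/I)$. By Lemma \ref{lem:sorted}, it suffices to show that exactly one sorted graph $T$ has the required diagram. By Proposition \ref{prop:betti} and \eqref{eq:lambda}, it does so if and only if $d_j(T)=\lambda_j$ for all $j$. At most one sorted graph has these values, and Theorem \ref{thm:ineq} and Proposition \ref{prop:graphs}, with $m=1$, provide one.
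\end{proof}

\begin{example}
The ideal in \cite[Example 4.14]{ES} has $n=5$ and
\[
p_I(t)=7+11t+6t^2+t^3=1+2(1+t)+3(1+t)^2+(1+t)^3 .
\]
Thus $\lambda=(1,2,3,1,0)$, and the nonedges of $T$ are $01$, $02$, $12$, $03$, $13$, $23$, and $04$.
\end{example}

\begin{theorem}[Main Theorem, Part 2]\label{thm:module}
If $M$ is a finitely generated graded $S$-module with a $2$-linear resolution and $\beta_{0,0}(M)=m$, then $\beta(M)=\beta(\kk[T_0]\oplus\cdots\oplus\kk[T_{m-1}])$ for some threshold graphs $T_0,\dots,T_{m-1}$ on $n+1$ vertices.
\end{theorem}

\begin{proof}
Write $M=S^m/N$ with $N$ linear. By Theorem \ref{thm:ineq}, we may apply Proposition \ref{prop:graphs} to $\lambda(M)$. The resulting graphs $T_r$ are threshold by Lemma \ref{lem:sorted}. We have $\bigoplus_r\kk[T_r]=R^m/N'$, where $N'=\bigoplus_r I^c(T_r)$. By Proposition \ref{prop:betti}, $N'$ is linear and
\[
p_{N'}(t)=\sum_{j=1}^n\sum_{r=0}^{m-1}d_j(T_r)(1+t)^{j-1}=\sum_{j=1}^n\lambda_j(1+t)^{j-1}=p_N(t).
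\]
So $R^m/N'$ and $M$ have the same Betti diagram.
\end{proof}

\begin{remark}
The sorted graph $T_r$ is complete exactly when $01$ is an edge, that is, when $r\geq\lambda_1$. Since $\lambda_1=p_N(-1)=\rank N$, the number of complete graphs is $m-\lambda_1=\rank M$. For torsion modules, including $S/I$ with $I\neq0$, all of the graphs are therefore noncomplete, as in \cite{ES}. The proof covers modules of positive rank as well.
\end{remark}

\section{The set of all 2-linear diagrams}

We close by noting that nothing was lost in Theorem \ref{thm:ineq}. The proof reverses the squarefree operator of \cite{AHH2}.

\begin{corollary}\label{cor:converse}
Every integer solution of \eqref{eq:alh} equals $\lambda(M)$ for some $S$-module $M$ with a $2$-linear resolution and $\beta_{0,0}(M)=m$. Moreover, $T\mapsto\beta(\kk[T])$ is a bijection from the isomorphism classes of threshold graphs on $n+1$ vertices to the diagrams $\beta(S/I)$ of $2$-linear ideals $I$, with the complete graph corresponding to $I=0$.
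\end{corollary}

\begin{proof}
For a sorted graph $G$, let $I_G\subseteq S$ be generated by the monomials $x_{i+1}x_j$ over the nonedges $ij$. List them as in Proposition \ref{prop:betti}, and let $J$ be generated by those that precede $x_{i+1}x_j$. Then $x_ax_j\in J$ for $1\leq a\leq i$, and $x_{i+1}x_a\in J$ for $i<a<j$. Conversely, each generator of $J$, after division by its greatest common divisor with $x_{i+1}x_j$, is still divisible by one of $x_1,\dots,x_{j-1}$. So $J:x_{i+1}x_j=(x_1,\dots,x_{j-1})$, and Lemma \ref{lem:add} gives $\beta(S/I_G)=\beta(\kk[G])$. The first claim follows by taking $M=\bigoplus_r S/I_{T_r}$ with $T_r$ as in Proposition \ref{prop:graphs}, and the second follows from Lemma \ref{lem:sorted} and Theorem \ref{thm:alg}.
\end{proof}

\begin{remark}
The Boij-S\"oderberg decomposition, which is the starting point of \cite{ES}, now comes out as a consequence. For $0\leq l\leq n$, the pure diagram $\pi^l=\beta(S/(x_1,\dots,x_l)^2)$ has $\lambda=(1,2,\dots,l,0,\dots,0)$, as one sees by letting the nonedges of $G$ above be all pairs in $\{0,\dots,l\}$. With the convention $\lambda_{n+1}=0$, every module $M$ with a $2$-linear resolution therefore satisfies
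\[
\beta(M)=(m-\lambda_1)\,\pi^0+\sum_{l=1}^n\left(\frac{\lambda_l}{l}-\frac{\lambda_{l+1}}{l+1}\right)\pi^l ,
\]
and Theorem \ref{thm:ineq} says precisely that the coefficients are nonnegative.
\end{remark}

\end{document}
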